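\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathsf T}
\newcommand{\Lc}{\operatorname{Lc}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Realizations of Leavitt labelled path algebras]{A short proof of the realization theorems for Leavitt labelled path algebras}
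\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boava, de Castro, Gon\c{c}alves and van Wyk proved that the Leavitt labelled path algebra of a normal labelled space satisfies a graded uniqueness theorem and is a partial skew group ring, a Steinberg algebra and a Cuntz-Pimsner ring. We give a short proof of these results, for all normal labelled spaces and all commutative unital coefficient rings. It rests on one lemma, proved from the defining relations: every non-zero ideal contains a non-zero multiple of a projection, up to terms of positive degree. The same lemma leads to direct proofs of the generalized uniqueness theorem and of the simplicity criterion.
\end{abstract}

\maketitle

\section{Introduction}

Since their appearance in \cite{AAP,AMP}, Leavitt path algebras have been studied both through their generators and through concrete models, such as partial skew group rings \cite{GR}, groupoid algebras \cite{St} and Cuntz-Pimsner rings \cite{CO}. The usual way to identify an algebra with a model is to apply a uniqueness theorem. An account of the graph case can be found in \cite{AAS}.

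Labelled graphs, whose C*-algebras go back to \cite{BP}, were brought into this theory by Boava, de Castro, Gon\c{c}alves and van Wyk \cite{BCGW}. Their central result is that the algebra of a normal labelled space has all three models and satisfies the Graded Uniqueness Theorem \cite[Theorem~5.3, Corollary~5.5, Theorems~5.6 and~6.1]{BCGW}. Our goal is to prove this result, with the same hypotheses and the same isomorphisms, by a much shorter argument.

The original proof begins with the partial action of \cite{CW}, which is built on a classification of tight filters. It then verifies, in nine claims, a criterion from \cite{CFHL} for a graded ring to be a Cuntz-Pimsner ring, and invokes the uniqueness theorem of \cite{CO} for such rings. Zhang \cite{Z1,Z2} treats the partial action at the level of the semilattice and extends the results to generalized Boolean dynamical systems, but obtains injectivity by the same route. For Boolean dynamical systems, a Steinberg algebra model also appears in \cite[Theorem~7.1]{CEP}.

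The work closest to ours is that of Gon\c{c}alves, Nam and Nam \cite{GNN}, who deduce graded uniqueness over a field from a reduction theorem. That theorem requires an analysis of cycles, of common roots of words and of greatest common divisors of periods. It also takes from \cite{BCGW} the non-vanishing of the generators and the existence of local units.

None of this is needed for graded uniqueness. It is enough to find, in a given non-zero ideal, an element whose component of degree zero is a multiple of a projection. This can be done in one step, over any commutative ring, without knowing in advance that any generator is non-zero (Lemma~\ref{key}). The device of removing starred generators by right multiplication is classical, see \cite{AAP,To} and \cite[Theorem~2.2.11]{AAS}, and the factorization \eqref{factor} below has a counterpart in the proof of \cite[Theorem~3.8]{GNN}. What we contribute is the short form of this step, the observation that it suffices, and the direct arguments that follow it. The only outside results used in our proofs are the general facts on semilattices listed in Section~\ref{tight} and those that enter the definitions of the three models.

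The paper is arranged as follows.

Section~\ref{prelim} fixes the definitions and records the rules of computation. In Section~\ref{graded}, we prove Lemma~\ref{key} and the Graded Uniqueness Theorem (Theorem~\ref{GUT}).

In Section~\ref{skew}, we construct the partial action from the definition of a tight filter and obtain the partial skew group ring and Steinberg algebra models (Theorem~\ref{model}). In Section~\ref{pimsner}, we obtain the Cuntz-Pimsner model by comparing two presentations (Theorem~\ref{CP}). This completes the proof of the main result.

The last two sections are applications. We recover the generalized uniqueness theorem of \cite{BCGW} in Section~\ref{core} (Theorem~\ref{general}) and its simplicity criterion in Section~\ref{simple} (Theorem~\ref{simplicity}). We do so without describing the isotropy of the groupoid and without the corresponding theorems for Steinberg algebras.

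\section{Preliminaries}\label{prelim}

Throughout, $R$ is a commutative ring with $1\neq0$. An ideal is a two-sided ring ideal.

\subsection{Labelled spaces}

Let $\cE=(\cE^0,\cE^1,r,s)$ be a directed graph and let $\cL$ map $\cE^1$ onto a non-empty alphabet $\cA$. Words over $\cA$ are finite, $\omega$ is the empty word, and two words are \emph{comparable} if one begins with the other. For $X\subseteq\cE^0$ and a word $\alpha\neq\omega$, let $r(X,\alpha)$ be the set of endpoints of the paths that start in $X$ and have label $\alpha$. Put $r(X,\omega)=X$ and $r(\alpha)=r(\cE^0,\alpha)$. Then $r(r(X,\alpha),\beta)=r(X,\alpha\beta)$, and $r(\,\cdot\,,\alpha)$ preserves unions.

We fix a \emph{normal labelled space} $(\cE,\cL,\cB)$. This means that $\cB$ is a family of subsets of $\cE^0$, closed under finite unions, finite intersections and relative complements, such that for $A,B\in\cB$ and $\alpha\neq\omega$ we have
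\[r(\alpha)\in\cB,\qquad r(A,\alpha)\in\cB,\qquad r(A\cap B,\alpha)=r(A,\alpha)\cap r(B,\alpha).\]
\emph{The letters $A,B,C,D$ always denote members of $\cB$.}

We say that $A$ \emph{emits} the letter $a$ if $r(A,a)\neq\emptyset$, and write $\cL(A\cE^1)$ for the set of such letters. We write $A\in\cB_{reg}$ if every non-empty $B\subseteq A$ emits at least one letter and only finitely many.

\subsection{The tight spectrum}\label{tight}

Let $E$ be a semilattice with zero. A \emph{filter} is a non-empty, upward closed subset of $E\setminus\{0\}$ that is closed under products. A \emph{cover} of $e\in E$ is a finite set $Z$ of elements below $e$ such that each non-zero $f\leq e$ has $fz\neq0$ for some $z\in Z$. A filter is \emph{tight} if it meets every cover of each of its elements. The tight filters form a Hausdorff space $\T\subseteq\{0,1\}^E$, the \emph{tight spectrum}. Put $V_e=\{\xi\in\T\mid e\in\xi\}$. The following holds for every $E$ \cite[Sections~10--12]{Ex}.
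\begin{enumerate}[(T1)]
\item Each $V_e$ is compact-open, $V_e\cap V_f=V_{ef}$, and the sets $V_e\setminus(V_{e_1}\cup\dots\cup V_{e_n})$ form a basis.
\item If $Z$ covers $e$, then $V_e=\bigcup_{z\in Z}V_z$.
\item Maximal filters are tight, so $V_e\neq\emptyset$ for $e\neq0$.
\end{enumerate}
Let $\Lc(X,R)$ be the algebra of compactly supported, locally constant functions from a space $X$ to $R$. By (T1) and inclusion-exclusion, the functions $1_{V_e}$ span $\Lc(\T,R)$.

From now on, $E$ is the semilattice of the labelled space \cite{BCM}. Its elements are the pairs $(\alpha,A)$ with $A\subseteq r(\alpha)$, all pairs $(\alpha,\emptyset)$ being identified with $0$. (In \cite{BCM,BCGW} they are written $(\alpha,A,\alpha)$.) Pairs with incomparable words have product $0$, and
\[(\alpha,A)(\alpha\gamma,B)=(\alpha\gamma,r(A,\gamma)\cap B).\]
So the non-zero elements below $(\alpha,A)$ are the $(\alpha\gamma,B)$ with $\emptyset\neq B\subseteq r(A,\gamma)$. We write $V(\alpha,A)$ for $V_{(\alpha,A)}$.

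\subsection{Leavitt labelled path algebras}

\begin{definition}[\cite{BCGW}]\label{def}
The $R$-algebra $L=L_R(\cE,\cL,\cB)$ is presented by generators $p_A$ $(A\in\cB)$ and $s_a,s_a^*$ $(a\in\cA)$ and the relations
\begin{enumerate}[(i)]
\item $p_\emptyset=0$, $p_Ap_B=p_{A\cap B}$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item $p_As_a=s_ap_{r(A,a)}$ and $s_a^*p_A=p_{r(A,a)}s_a^*$;
\item $s_a^*s_a=p_{r(a)}$, and $s_b^*s_a=0$ for $b\neq a$;
\item $s_as_a^*s_a=s_a$ and $s_a^*s_as_a^*=s_a^*$;
\item $p_A=\sum_{a\in\cL(A\cE^1)}s_ap_{r(A,a)}s_a^*$ for $A\in\cB_{reg}$.
\end{enumerate}
\end{definition}

The relations are homogeneous when $p_A$, $s_a$, $s_a^*$ have degrees $0$, $1$, $-1$, so $L$ is $\Z$-graded. We compute in the unitization of $L$. For $\alpha=a_1\cdots a_n$, put $s_\alpha=s_{a_1}\cdots s_{a_n}$ and $s_\alpha^*=s_{a_n}^*\cdots s_{a_1}^*$, with $s_\omega=s_\omega^*=1$. Induction on length extends (ii)--(iv) to non-empty words:
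\[p_As_\alpha=s_\alpha p_{r(A,\alpha)},\quad s_\alpha^*p_A=p_{r(A,\alpha)}s_\alpha^*,\quad s_\alpha^*s_\alpha=p_{r(\alpha)},\quad s_\alpha=s_\alpha p_{r(\alpha)},\quad s_\alpha^*=p_{r(\alpha)}s_\alpha^*,\]
and $s_\alpha^*s_\beta=0$ if $\alpha$ and $\beta$ are not comparable. In particular,
\begin{equation}\label{lower}
(s_\alpha p_As_\beta^*)s_a=
\begin{cases}
s_{\alpha a}p_{r(A,a)}&\text{if }\beta=\omega,\\
s_\alpha p_{A\cap r(\beta)}s_{\beta'}^*&\text{if }\beta=a\beta',\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Hence the span of the \emph{monomials} $s_\alpha p_As_\beta^*$ is stable under right multiplication by the generators. It contains the generators, so it equals $L$. In a monomial we may always assume that $A\subseteq r(\alpha)\cap r(\beta)$.

We put $S=\spn_R\{p_A\mid A\in\cB\}$ and, for a finite set $F\subseteq\cA$,
\[q_F=\sum_{a\in F}s_as_a^*.\]
Then $q_Fs_a=s_a$ and $s_a^*q_F=s_a^*$ for $a\in F$, while both products vanish for $a\notin F$. Moreover,
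\begin{equation}\label{commute}
p_Aq_F=\sum_{a\in F}s_ap_{r(A,a)}s_a^*=q_Fp_A.
\end{equation}

\section{The graded uniqueness theorem}\label{graded}

In this section we use nothing but the rules above.

\begin{lemma}\label{key}
Every non-zero ideal $K$ of $L$ contains an element
\[\lambda p_B+\sum_{\gamma\neq\omega}\lambda_\gamma s_\gamma p_B,\]
where $B\neq\emptyset$, $\lambda\in R\setminus\{0\}$, and the sum is finite, with coefficients in $R$.
\end{lemma}

\begin{proof}
Let $W_n$ be the span of the monomials $s_\alpha p_As_\beta^*$ with $|\beta|\leq n$, and choose $0\neq x\in K\cap W_n$ with $n$ minimal. Write $x=y+\sum_{a\in F}x_as_a^*$ with $y\in W_0$ and $F$ finite, taking $F=\emptyset$ if $n=0$. For $a\in F$ we have $xs_a\in K\cap W_{n-1}=\{0\}$, by \eqref{lower}. Therefore
\begin{equation}\label{factor}
x=x(1-q_F)=y(1-q_F).
\end{equation}
Split the sets occurring in $y$ into disjoint pieces $A$, each of which is contained in or disjoint from every one of those sets. Then $y=\sum_Ayp_A$, so some piece satisfies $yp_A(1-q_F)\neq0$. For this piece,
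\[yp_A=\sum_\alpha\kappa_\alpha s_\alpha p_A,\]
a non-empty sum over distinct words with $0\neq\kappa_\alpha\in R$ and $A\subseteq r(\alpha)$.

We claim that $q_Fs_\mu p_B=0$ for some word $\mu$ and some non-empty $B\subseteq r(A,\mu)$. If $A$ emits a letter $c\notin F$, take $\mu=c$ and $B=r(A,c)$. Otherwise $\cL(A\cE^1)\subseteq F$. Since $p_A\neq p_Aq_F$, relation (v) and \eqref{commute} show that $A\notin\cB_{reg}$. So some non-empty $B\subseteq A$ emits no letter, and we take $\mu=\omega$.

As $p_As_\mu p_B=s_\mu p_B$, Equation~\eqref{factor} now gives
\[xs_\mu p_B=ys_\mu p_B=\sum_\alpha\kappa_\alpha s_{\alpha\mu}p_B,\qquad\text{with }B\subseteq r(\alpha\mu).\]
Let $\nu$ be a shortest one among the distinct words $\alpha\mu$. Left multiplication by $s_\nu^*$ sends $s_\nu p_B$ to $p_B$. It sends each other $s_{\alpha\mu}p_B$ either to $0$ or, when $\alpha\mu=\nu\gamma$, to $s_\gamma p_B$ with $\gamma\neq\omega$. So $s_\nu^*xs_\mu p_B\in K$ has the required form.
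\end{proof}

\begin{theorem}[Graded Uniqueness Theorem]\label{GUT}
Let $\eta$ be a graded ring homomorphism from $L$ to a $\Z$-graded ring. If $\eta(\lambda p_A)\neq0$ whenever $\lambda\in R\setminus\{0\}$ and $A\neq\emptyset$, then $\eta$ is injective.
\end{theorem}

\begin{proof}
If $\ker\eta\neq0$, it contains an element as in Lemma~\ref{key}. Being graded, it also contains the component of degree zero of that element, which is $\lambda p_B$.
\end{proof}

\section{The partial skew group ring and the Steinberg algebra}\label{skew}

In this section we build the partial action and identify $L$ with the two algebras attached to it. The scheme of the proof is the one used for graphs in \cite{GR} and for labelled spaces in \cite{BCGW}. Like Zhang \cite{Z1,Z2}, we start from maps between parts of the semilattice.

For $a\in\cA$, put $V_a=V(a,r(a))$ and $V_{a^{-1}}=V(\omega,r(a))$.

\begin{lemma}\label{shift}
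There is a unique homeomorphism $\varphi_a:V_{a^{-1}}\to V_a$ such that
\begin{equation}\label{prefix}
\varphi_a(V(\gamma,B))=V(a\gamma,B)\qquad\text{whenever }B\subseteq r(a\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $e\in E$. A filter $\xi\ni e$ contains $f$ if and only if it contains $ef$, and if $Z$ covers $f$, then $eZ$ covers $ef$. So $\xi\mapsto\xi\cap eE$ is a homeomorphism from $V_e$ onto the tight spectrum of the semilattice $eE$. Now $(\gamma,B)\mapsto(a\gamma,B)$, for $B\subseteq r(a\gamma)$, is an isomorphism from $(\omega,r(a))E$ onto $(a,r(a))E$. This gives $\varphi_a$. It is unique because the sets $V(a\gamma,B)$ separate the points of $V_a$.
\end{proof}

Let $\F$ be the free group on $\cA$, with identity $\omega$. Put $\varphi_\omega=\mathrm{id}_\T$ and $\varphi_{a^{-1}}=\varphi_a^{-1}$. For a reduced word $t=t_1\cdots t_n$, let $\varphi_t$ be the composite $\varphi_{t_1}\circ\dots\circ\varphi_{t_n}$ on its largest domain, and let $V_t$ be its range. Cancelling two adjacent inverse factors can only extend a composite. Thus $\varphi_{tu}$ extends $\varphi_t\circ\varphi_u$, and $\varphi$ is a partial action of $\F$ on $\T$. The set $V_t$ is compact-open for $t\neq\omega$.

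\begin{remark}
This is the partial action of \cite{CW} that is used in \cite{BCGW}. That action is also obtained from its generators by composition (it is semi-saturated), and there $\varphi_{a^{-1}}(\xi)$ consists of the pairs $(\gamma,B)$ such that $(a\gamma,B')\in\xi$ for some $B'\subseteq B$. For $B\subseteq r(a\gamma)$, this is \eqref{prefix}.
\end{remark}

The \emph{partial skew group ring} $\Lc(\T,R)\rtimes\F$ is $\bigoplus_{t\in\F}\Lc(V_t,R)\delta_t$, with product
\begin{equation}\label{product}
(f\delta_t)(g\delta_u)=f\cdot(g\circ\varphi_{t^{-1}})\,\delta_{tu},
\end{equation}
functions being extended by zero. It is $\Z$-graded by the homomorphism $\F\to\Z$ that sends each letter to $1$.

The \emph{transformation groupoid} $\F\ltimes_\varphi\T$ is the topological disjoint union of the sets $\{t\}\times V_t$, with product $(t,\xi)(u,\varphi_{t^{-1}}(\xi))=(tu,\xi)$. It is ample and Hausdorff, and its \emph{Steinberg algebra} $A_R(\F\ltimes_\varphi\T)$ is $\Lc(\F\ltimes_\varphi\T,R)$ under convolution \cite{St}. Identify $\sum_tf_t\delta_t$ with the function $(t,\xi)\mapsto f_t(\xi)$. This is a linear bijection, and it turns \eqref{product} into convolution. So the two algebras coincide, as observed in \cite{BG}.

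\begin{theorem}\label{model}
There is a graded $R$-algebra isomorphism
\[\Phi:L\longrightarrow\Lc(\T,R)\rtimes\F=A_R(\F\ltimes_\varphi\T)\]
with $\Phi(p_A)=1_{V(\omega,A)}\delta_\omega$, $\Phi(s_a)=1_{V_a}\delta_a$ and $\Phi(s_a^*)=1_{V_{a^{-1}}}\delta_{a^{-1}}$. In particular,
\begin{equation}\label{nonzero}
\lambda p_A\neq0\qquad\text{for all }\lambda\in R\setminus\{0\}\text{ and }A\neq\emptyset.
\end{equation}
\end{theorem}

\begin{proof}
Write $[U,t]=1_U\delta_t$, and let $\hat p_A,\hat s_a,\hat s_a^*$ be the proposed images. By \eqref{product},
\[[U,t][U',u]=[U\cap\varphi_t(U'\cap V_{t^{-1}}),tu].\]
We check the relations of Definition~\ref{def}.

Relation (i) follows from (T1) and (T2), since $\{(\omega,A),(\omega,B)\}$ covers $(\omega,A\cup B)$. Next, $V(\omega,A)\cap V_a=V(a,r(A,a))=\varphi_a(V(\omega,r(A,a)))$. So the two sides of the first equation in (ii) equal $[V(a,r(A,a)),a]$, and those of the second equal $[V(\omega,r(A,a)),a^{-1}]$. We have $\hat s_b^*\hat s_a=[\varphi_b^{-1}(V_a\cap V_b),b^{-1}a]$, and $V_a\cap V_b=\emptyset$ for $a\neq b$. This gives (iii). Then (iv) reduces to $\hat s_a\hat p_{r(a)}=\hat s_a$ and $\hat p_{r(a)}\hat s_a^*=\hat s_a^*$, which are clear.

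For (v), note first that \eqref{prefix} gives
\begin{equation}\label{conj}
\hat s_a\,[V(\gamma,B),\omega]\,\hat s_a^*=[V(a\gamma,B),\omega]\qquad\text{for }B\subseteq r(a\gamma).
\end{equation}
So it suffices to show that, for $A\in\cB_{reg}$, the pairwise orthogonal elements $(a,r(A,a))$, $a\in\cL(A\cE^1)$, cover $(\omega,A)$. Let $0\neq(\gamma,B)\leq(\omega,A)$. If $\gamma$ begins with $a$, then $(\gamma,B)\leq(a,r(A,a))$. If $\gamma=\omega$, then $B$ emits some letter $a$, and $(\omega,B)(a,r(A,a))=(a,r(B,a))\neq0$.

Thus $\Phi$ exists, and it preserves degrees. By (T3), $\Phi(\lambda p_A)\neq0$ for $\lambda\neq0$ and $A\neq\emptyset$. This proves \eqref{nonzero}, and $\Phi$ is injective by Theorem~\ref{GUT}.

Finally, \eqref{conj} yields $\Phi(s_\alpha p_As_\alpha^*)=[V(\alpha,A),\omega]$ for $A\subseteq r(\alpha)$, so the image of $\Phi$ contains $\Lc(\T,R)\delta_\omega$. For a reduced word $t=t_1\cdots t_n\neq\omega$ and $f\in\Lc(V_t,R)$, it therefore contains
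\[(f\delta_\omega)[V_{t_1},t_1]\cdots[V_{t_n},t_n]=(f\delta_\omega)[V_t,t]=f\delta_t.\qedhere\]
\end{proof}

\section{The Cuntz-Pimsner ring}\label{pimsner}

In this section we show that a suitable Cuntz-Pimsner ring has the same presentation as $L$. For the graph case, see \cite[Example~5.8]{CO}. As in \cite{BCGW}, let
\[I=\sum_{a\in\cA}s_aS,\qquad J=\sum_{a\in\cA}Ss_a^*.\]
These are $S$-bimodules with $JI\subseteq S$. So $\psi(j\otimes i)=ji$ defines an $S$-system $(J,I,\psi)$, that is, a bimodule map $J\otimes_SI\to S$. Let $IJ$ be the set of finite sums of products $ij$. For large $F$, the element $q_F\in IJ$ is a left identity for any given finite subset of $I$ and a right identity for any given finite subset of $J$. This is condition (FS) of \cite{CO}.

For this system, the definitions of \cite{CO}, which are summarized in \cite[Section~2]{CFHL}, read as follows. An ideal $H$ of $S$ is \emph{compatible} if for each $y\in H$ there is $w\in IJ$ with $(y-w)I=0$. It is \emph{faithful} if $yI\neq0$ for all non-zero $y\in H$. Suppose that there is a largest faithful compatible ideal $H$. The \emph{Cuntz-Pimsner ring} $\cO_{(J,I,\psi)}$ is then the ring with generators $\bar u$, for $u\in S\cup I\cup J$, and relations
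\begin{enumerate}[(O1)]
\item $u\mapsto\bar u$ is additive on each of $S$, $I$ and $J$;
\item $\bar u\bar v=\overline{uv}$ if $u\in S$, or $v\in S$, or $(u,v)\in J\times I$;
\item $\bar y=\sum_k\bar i_k\bar j_k$ if $y\in H$, $i_k\in I$, $j_k\in J$ and $(y-\sum_ki_kj_k)I=0$.
\end{enumerate}
(By \cite[Proposition~3.11]{CO}, it makes no difference whether (O3) is imposed for one such sum or for all of them.) The ring is graded by giving $\bar u$ the degree of $u$.

\begin{theorem}\label{CP}
The largest faithful compatible ideal of $S$ is $H=\spn_R\{p_A\mid A\in\cB_{reg}\}$, and $\bar u\mapsto u$ defines a graded isomorphism $\cO_{(J,I,\psi)}\to L$.
\end{theorem}

\begin{proof}
The set $H$ is an ideal of $S$ because $\cB_{reg}$ is closed under passing to subsets in $\cB$. By (v) we have $H\subseteq IJ$, so $H$ is compatible. Every $w\in IJ$ equals $wq_F$ for some $F$, so
\begin{equation}\label{faithful}
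w\in IJ\text{ and }wI=0\quad\Longrightarrow\quad w=0.
\end{equation}
Hence $H$ is faithful.

Now let $y$ lie in some faithful compatible ideal. Write $y=\sum_k\lambda_kp_{A_k}$ with $\lambda_k\neq0$ and the $A_k$ disjoint. For $\emptyset\neq B\subseteq A_k$, that ideal contains $yp_B=\lambda_kp_B\neq0$. By \eqref{nonzero}, we have $\lambda_kp_Bs_a\neq0$ exactly when $B$ emits $a$. Faithfulness says that this happens for some $a$. Compatibility says that it happens for only finitely many $a$, since an element of $IJ$ annihilates all but finitely many $s_a$. So $A_k\in\cB_{reg}$ and $y\in H$.

Relations (O1) and (O2) hold in $L$, and so does (O3), by \eqref{faithful}. This gives a graded homomorphism $\cO_{(J,I,\psi)}\to L$.

To invert it, we need $\cO_{(J,I,\psi)}$ to be an $R$-algebra. We check that $\overline{\lambda u}\,\bar v=\bar u\,\overline{\lambda v}$ for $\lambda\in R$ and $u,v\in S\cup I\cup J$. This is clear when (O2) applies. Otherwise $u\in I$ or $v\in J$. If $u\in I$, choose $A$ with $u=up_A$. Then
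\[\overline{\lambda u}\,\bar v=\bar u\,\overline{\lambda p_A}\,\bar v=\bar u\,\bar p_A\,\overline{\lambda v}=\bar u\,\overline{\lambda v},\]
and the case $v\in J$ is symmetric. So $\cO_{(J,I,\psi)}$ is the quotient of the non-unital tensor algebra of $S\oplus I\oplus J$ over $R$ by the relators (O2) and (O3). The set of these relators is stable under multiplication by $R$. Hence the quotient is an $R$-algebra, and $u\mapsto\bar u$ is $R$-linear on $S$, $I$ and $J$.

The elements $\bar p_A,\bar s_a,\overline{s_a^*}$ satisfy (i)--(iv) by (O1) and (O2), and they satisfy (v) by (O3). The resulting $R$-algebra homomorphism $L\to\cO_{(J,I,\psi)}$ sends each $u\in S\cup I\cup J$ to $\bar u$, so it is the required inverse.
\end{proof}

\section{Uniqueness on the abelian core}\label{core}

In this section we refine Lemma~\ref{key} by making the number of terms minimal.

\begin{definition}[\cite{COP,BCGW}]
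A \emph{cycle} is a pair $(\gamma,C)$, with $\gamma=\gamma_1\cdots\gamma_m\neq\omega$ and $C\neq\emptyset$, such that $r(B,\gamma)=B$ for all $B\subseteq C$. It has \emph{no exit} if, for $0\leq k\leq m$, every non-empty $B\subseteq r(C,\gamma_1\cdots\gamma_k)$ emits $\gamma_{k+1}$ and no other letter, where $\gamma_{m+1}=\gamma_1$. \emph{Condition $(L_\cB)$} asks that there be no cycle without exit. The \emph{abelian core} $M$ is the span of the elements $s_\alpha p_As_\alpha^*$, $s_\alpha s_\gamma p_Cs_\alpha^*$ and $s_\alpha p_Cs_\gamma^*s_\alpha^*$, with $(\gamma,C)$ a cycle without exit.
\end{definition}

The next statement is a variant of the reduction theorem of \cite{GNN}, and the use of the set $B\setminus r(B,\gamma)$ in its proof is also found there. Unlike \cite{GNN}, we do not reduce to powers of a single word.

\begin{proposition}\label{reduce}
Every non-zero ideal $K$ of $L$ contains an element $x=\lambda p_A+\sum_{\gamma\in\Gamma}s_\gamma y_\gamma$, where $\lambda\neq0$, $A\neq\emptyset$, $y_\gamma\in S$, and $(\gamma,A)$ is a cycle without exit for each $\gamma$ in the finite set $\Gamma$.
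\end{proposition}

\begin{proof}
By Lemma~\ref{key}, $K$ contains elements of this shape in which $\Gamma$ is merely a finite set of non-empty words. Choose one with $|\Gamma|$ minimal.

Let $\mu$ be a word and let $\emptyset\neq B\subseteq r(A,\mu)$. Consider $p_Bs_\mu^*xs_\mu p_B\in K$. The term $\lambda p_A$ contributes $\lambda p_B$. The term $s_\gamma y_\gamma$ contributes $0$ unless $\gamma\mu=\mu\gamma'$ for some word $\gamma'$, and in that case it contributes an element of $s_{\gamma'}p_{B\cap r(B,\gamma')}S$. By minimality, no contribution vanishes. So, for every $\gamma\in\Gamma$,
\begin{equation}\label{survive}
\gamma\mu=\mu\gamma'\text{ for some }\gamma',\qquad\text{and}\qquad B\cap r(B,\gamma')\neq\emptyset.
\end{equation}

Fix $\gamma\in\Gamma$. Taking $\mu=\omega$ and $\mu=\gamma$, we see that every non-empty $D$ contained in $A$ or in $r(A,\gamma)$ meets $r(D,\gamma)$. Let $B\subseteq A$. The set $D=B\setminus r(B,\gamma)$ misses $r(D,\gamma)\subseteq r(B,\gamma)$, so it is empty. The set $D=r(B,\gamma)\setminus B$ satisfies $D\cap r(D,\gamma)\subseteq r(B\cap D,\gamma)=\emptyset$, so it is empty too. Thus $(\gamma,A)$ is a cycle.

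Finally, let $\mu=\gamma_1\cdots\gamma_k$ and $\emptyset\neq B\subseteq r(A,\mu)$. By \eqref{survive}, $B$ emits some letter. If it emits $a$, then \eqref{survive}, applied to $\mu a$ and $r(B,a)$, shows that $\gamma\mu a$ begins with $\mu a$. Hence $a=\gamma_{k+1}$.
\end{proof}

\begin{theorem}[Generalized uniqueness theorem]\label{general}
A ring homomorphism defined on $L$ is injective if and only if its restriction to $M$ is injective.
\end{theorem}

\begin{proof}
Suppose that the kernel is non-zero, and take $x$ in it as in Proposition~\ref{reduce}. Then $xp_A$ is a combination of $p_A$ and of elements $s_\gamma p_C$ with $\emptyset\neq C\subseteq A$, so $xp_A\in M$. It is non-zero because its component of degree zero is $\lambda p_A$. The converse is trivial.
\end{proof}

\section{Simplicity}\label{simple}

We close with the simplicity criterion. A non-empty family $H\subseteq\cB$ is \emph{hereditary} if it is closed under finite unions, under passing to subsets in $\cB$, and under the maps $r(\,\cdot\,,\alpha)$. It is \emph{saturated} if it contains each $A\in\cB_{reg}$ such that $r(A,a)\in H$ for all $a\in\cA$.

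\begin{lemma}\label{hered}
Let $H$ be hereditary and saturated, and let $K_H=\spn_R\{s_\alpha p_Bs_\beta^*\mid B\in H\}$. Then $K_H$ is an ideal, and $p_A\in K_H$ only if $A\in H$.
\end{lemma}

\begin{proof}
That $K_H$ is an ideal follows from the rules of Section~\ref{prelim}, in particular \eqref{lower} and its mirror image. If $p_A\in K_H$, then taking components of degree zero expresses $p_A$ as a combination of monomials $s_\alpha p_Bs_\beta^*$ with $B\in H$ and $|\alpha|=|\beta|\leq n$. We use induction on $n$.

Let $C\in H$ be the union of the sets $B$ in the terms with $\beta=\omega$, and let $F$ be the set of first letters of the other words $\beta$. Right multiplication by $(1-p_C)(1-q_F)$ annihilates every term. So $p_D=p_Dq_F$, where $D=A\setminus C$. By \eqref{commute} and \eqref{nonzero}, each non-empty subset of $D$ in $\cB$ then emits some letter, and only letters of $F$. Thus $D\in\cB_{reg}$.

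If $n=0$, then $F=\emptyset$ and $D=\emptyset$. If $n>0$, the inductive hypothesis applies to $p_{r(A,a)}=s_a^*p_As_a$. So $r(D,a)\in H$ for all $a$, and $D\in H$ by saturation. In both cases $A\subseteq C\cup D$ lies in $H$.
\end{proof}

\begin{lemma}\label{noexit}
If there is a cycle $(\gamma,C)$ without exit, then $L$ is not simple.
\end{lemma}

\begin{proof}
By induction on $|\mu|$, if $\emptyset\neq B\subseteq r(C,\mu)$, then $\mu$ is a beginning of $\gamma\gamma\cdots$ and each non-empty subset of $B$ in $\cB$ emits just the next letter $a$. Relation (v) and Theorem~\ref{model} then give $V(\mu,B)=V(\mu a,r(B,a))$.

Iterating, we get $V(\omega,D)=V(\gamma^n,D)$ for all $D\subseteq C$ and $n\geq0$, and each $V(\mu,B)$ as above is one of these sets. So the sets $V(\omega,D)$ separate the points of $V(\omega,C)$. By \eqref{prefix}, $\varphi_\gamma(V(\omega,D))=V(\gamma,D)=V(\omega,D)$. Hence $\varphi_\gamma$ fixes $V(\omega,C)$ pointwise.

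Through $\Phi$, the algebra $L$ acts on the free $R$-module with basis $\T$: the element $f\delta_t$ sends $\xi$ to $f(\varphi_t(\xi))\varphi_t(\xi)$ if $\xi\in V_{t^{-1}}$, and to $0$ otherwise. Both $p_C$ and $s_\gamma p_C$ act as the projection onto the span of $V(\omega,C)$. So the annihilator of this module is an ideal that omits $p_C$ and contains $p_C-s_\gamma p_C$. The latter is non-zero, by the grading.
\end{proof}

\begin{theorem}\label{simplicity}
The ring $L$ is simple if and only if $R$ is a field, Condition $(L_\cB)$ holds, and $\cB$ has no hereditary saturated subsets other than $\{\emptyset\}$ and $\cB$.
\end{theorem}

\begin{proof}
Assume the three conditions, and let $K\neq0$ be an ideal. In Proposition~\ref{reduce} we must have $\Gamma=\emptyset$, so $K$ contains $(\lambda p_A)(\lambda^{-1}p_A)=p_A$ for some $A\neq\emptyset$. The family $\{B\mid p_B\in K\}$ is hereditary by (i) and the identity $p_{r(B,\alpha)}=s_\alpha^*p_Bs_\alpha$, and it is saturated by (v). So it equals $\cB$, and $K=L$.

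Conversely, let $L$ be simple, and fix $A\neq\emptyset$. For $\lambda\in R\setminus\{0\}$, the ideal $\lambda L$ is non-zero by \eqref{nonzero}, so $p_A=\lambda x$ for some $x$. Applying $\Phi$ and evaluating the coefficient of $\delta_\omega$ at a point of $V(\omega,A)$ shows that $\lambda$ is invertible. Condition $(L_\cB)$ holds by Lemma~\ref{noexit}. If $H\neq\{\emptyset\}$ is hereditary and saturated, then $K_H\neq0$, so $K_H=L$, and Lemma~\ref{hered} gives $H=\cB$.
\end{proof}

\end{document}
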